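# A short proof of the Alfonsi–Corbetta–Jourdain formula for the evolution of the Wasserstein distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfonsi, Corbetta and Jourdain computed the time derivative of $W_\rho^\rho$ between the marginals of two pure jump Markov processes with bounded intensities, assuming moments of order greater than $\rho$. We give a short, elementary proof. One perturbation of a marginal bounds the Kantorovich potentials, and the rest is differentiation of a power series. The proof needs only moments of order $\rho$, and it gives the derivative outside a countable set of times.

## 1. The theorem

Fix $\rho\ge1$. For a signed measure $\sigma$ on $\mathbb R^d$, write
$$\sigma f=\int f\,d\sigma,\qquad \|\sigma\|=\int(1+|x|^\rho)\,|\sigma|(dx).$$
For probability measures $P,\tilde P$, let $W_\rho^\rho(P,\tilde P)$ be the infimum of $\int|x-y|^\rho\,d\pi$ over their couplings $\pi$. A pair of *Kantorovich potentials* is a pair of Borel functions $\psi\in L^1(P)$, $\tilde\psi\in L^1(\tilde P)$, with values in $(-\infty,+\infty]$, such that
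$$-\psi(x)-\tilde\psi(y)\le|x-y|^\rho\ \text{ for all }x,y,\qquad -P\psi-\tilde P\tilde\psi=W_\rho^\rho(P,\tilde P).$$
Such pairs exist when $\|P\|$ and $\|\tilde P\|$ are finite [7, Theorem 5.10].

Let $X$ be a pure jump Markov process on $\mathbb R^d$ with marginals $P_t$ and generator
$$Lf(x)=\lambda(x)\int\big(f(y)-f(x)\big)\,k(x,dy),$$
where $\lambda\ge0$ is bounded and measurable and $k$ is a Markov kernel. Let $\tilde X$ be a second such process, whose data carry tildes. For each $t$, choose any pair $(\psi_t,\tilde\psi_t)$ of Kantorovich potentials for $(P_t,\tilde P_t)$, and put
$$w(t)=W_\rho^\rho(P_t,\tilde P_t),\qquad D(t)=-P_tL\psi_t-\tilde P_t\tilde L\tilde\psi_t .$$

**Theorem 1.** *Suppose that $\mathbb E\big[|X_t|^\rho+|\tilde X_t|^\rho\big]<\infty$ for every $t\ge0$.*

**(a)** *For every $T>0$ there is a constant $C$ such that*
$$P_t|L\psi_t|+\tilde P_t|\tilde L\tilde\psi_t|\le C\,t^{1/\rho-1}\qquad(0<t\le T).$$

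**(b)** *On $(0,\infty)$, the function $w$ is locally semiconvex, and hence locally Lipschitz. It is differentiable outside a countable set, and $w'(t)=D(t)$ wherever it is differentiable.*

**(c)** *For every $t\ge0$, $\ w(t)=w(0)+\int_0^tD(r)\,dr$.*

Here *semiconvex* means that $w(t)+At^2$ is convex for some constant $A$.

### Previous results

The main theorem of Alfonsi, Corbetta and Jourdain [1, Theorem 3.1] assumes that $\mathbb E[|X_t|^{\rho(1+\varepsilon)}+|\tilde X_t|^{\rho(1+\varepsilon)}]$ is locally bounded for some $\varepsilon>0$. It concludes that:

- the left side of (a) is locally bounded on $(0,\infty)$ and locally integrable on $[0,\infty)$;
- $w$ is locally Lipschitz on $(0,\infty)$, with $w'=D$ almost everywhere;
- formula (c) holds.

Theorem 1 contains all these statements. If the potentials are not chosen measurably in $t$, "locally integrable" in the first item has to be read as "dominated by a locally integrable function". The function $D$ is always Borel, by (b).

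To my knowledge, the proof in [1] is the only previous proof in this generality. Related later work treats coupling bounds in $W_1$ for jump processes [8], $W_1$ error bounds for finite chains [5], and optimal Markovian couplings of Lévy processes [4].

### What is new

The main contribution is the proof in Section 2, which uses no result of [1]. It also strengthens the theorem in three ways: it allows $\varepsilon=0$, it gives the rate in (a), and it gives semiconvexity, so that the exceptional set is countable.

As in [1], we freeze the potentials at time $t$ and test them at nearby times. This is the usual envelope argument (see [6]). We also use Jensen's uniformization [3] and the standard bound on $W_\rho$ by weighted total variation [7, Theorem 6.15], which we reprove. The key step is to turn this last bound into the lemma below and to apply the lemma to each term of the Poisson series.

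An independent appendix gives a direct proof of the second theorem of [1], on one-dimensional piecewise deterministic processes.

## 2. Proof of Theorem 1

### Two elementary inequalities

Let $(\psi,\tilde\psi)$ be potentials for $(P,\tilde P)$, and let $Q,\tilde Q$ be probability measures with $\psi\in L^1(Q)$ and $\tilde\psi\in L^1(\tilde Q)$. Integrating $-\psi(x)-\tilde\psi(y)\le|x-y|^\rho$ against any coupling of $Q$ and $\tilde Q$ gives
$$W_\rho^\rho(Q,\tilde Q)-W_\rho^\rho(P,\tilde P)\ \ge\ (P-Q)\psi+(\tilde P-\tilde Q)\tilde\psi. \tag{1}$$
The right side does not change if constants are added to $\psi$ and $\tilde\psi$.

Next, for any four probability measures of norm at most $M$,
$$\big|W_\rho^\rho(Q,\tilde Q)-W_\rho^\rho(P,\tilde P)\big|\ \le\ C_{\rho,M}\big(\|P-Q\|^{1/\rho}+\|\tilde P-\tilde Q\|^{1/\rho}\big). \tag{2}$$
To see this, couple $P$ and $Q$ by leaving their common mass in place and coupling the rest arbitrarily. Since $|x-y|^\rho\le2^{\rho-1}(|x|^\rho+|y|^\rho)$, this gives $W^\rho_\rho(P,Q)\le2^{\rho-1}\|P-Q\|$. In particular, all the distances involved are at most $2M^{1/\rho}$. Now (2) follows from the triangle inequality for $W_\rho$, because $u\mapsto u^\rho$ is Lipschitz on bounded intervals.

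### A bound on the potentials

**Lemma.** *Let $(\psi,\tilde\psi)$ be potentials for $(P,\tilde P)$, where $\|P\|,\|\tilde P\|\le M$, and let $f=\psi-P\psi$. For every measure $\nu$ with $0\le\nu\le P$,*
$$\nu|f|\le C\,\|\nu\|^{1/\rho},$$
*where $C$ depends only on $\rho$ and $M$.*

*Proof.* Put
$$\sigma=\tfrac12\operatorname{sgn}(f)\,\nu,\qquad m=\sigma(\mathbb R^d),\qquad Q=(1+m)P-\sigma .$$
Since $|\sigma|\le P/2$ and $|m|\le1/2$, $Q$ is a probability measure with $Q\le2P$. Hence $\psi\in L^1(Q)$ and $\|Q\|\le 2M$. Using $Pf=0$, we have
$$(P-Q)\psi=(P-Q)f=\tfrac12\,\nu|f|,\qquad \|P-Q\|\le\|\sigma\|+|m|M\le(1+M)\|\nu\|.$$
Apply (1) and then (2), with $\tilde Q=\tilde P$. ∎

### The proof

Each estimate stated below for $X$ also holds for $\tilde X$, by symmetry.

**Step 1: the Poisson series.** After a linear change of time, we may assume $\lambda,\tilde\lambda\le1$. Then $L=K-I$ for the Markov kernel
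$$K(x,\cdot)=\lambda(x)k(x,\cdot)+(1-\lambda(x))\delta_x .$$
The semigroup of $X$ is $e^{tL}=e^{-t}e^{tK}$, so
$$P_t=\sum_{n\ge0}\nu_{n,t},\qquad\text{where }\ \nu_{n,t}=e^{-t}\frac{t^n}{n!}\,P_0K^n .$$
Directly from this definition, for $s\ge0$ and $t>0$,
$$\nu_{n,s}=e^{t-s}\Big(\frac st\Big)^n\nu_{n,t},\qquad P_tK=\sum_{n\ge1}\frac nt\,\nu_{n,t}. \tag{3}$$

Fix any $R>0$. For $0\le t\le R$, the first identity gives $\nu_{n,t}\le e^R(t/R)^n\nu_{n,R}$. Therefore
$$\|P_t\|\le e^R\|P_R\|,\qquad \|\nu_{n,t}\|\le e^R\|P_R\|\,(t/R)^n. \tag{4}$$
Put $f_t=\psi_t-P_t\psi_t$. The lemma, applied to $\nu_{n,t}\le P_t$, yields
$$\boxed{\ \nu_{n,t}|f_t|\le C_R\,(t/R)^{n/\rho}\qquad(n\ge0,\ 0<t\le R).\ } \tag{5}$$

**Step 2: proof of (a).** Take $R=2T$. By (3) and (5), for $0<t\le T$,
$$P_tK|f_t|+P_t|f_t|\le C_R\sum_{n\ge0}\Big(\frac nt+1\Big)\Big(\frac t{2T}\Big)^{n/\rho}\le C\,t^{1/\rho-1}.$$
Thus $L\psi_t=Kf_t-f_t$ is well defined $P_t$-almost everywhere, and (a) holds.

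**Step 3: proof of (b).** Fix $0<a<b$, and take $R>b$ so large that $(b/R)^{1/\rho}\le a/(2b)$. By (5),
$$t^{-n}\,\nu_{n,t}|f_t|\le C_R\,(2b)^{-n}\qquad(n\ge 0,\ t\in[a,b]).$$
For $t\in[a,b]$ and $0<s<2b$, it follows from (3) that $f_t\in L^1(P_s)$ and
$$P_sf_t=e^{t-s}\sum_{n\ge0}\big(t^{-n}\nu_{n,t}f_t\big)\,s^n .$$
The coefficients of this power series are bounded by $C_R(2b)^{-n}$. So we may differentiate term by term in $s$, and $\partial_s^2(P_sf_t)$ is bounded uniformly over $s,t\in[a,b]$. By (3) again,
$$\partial_s(P_sf_t)\big|_{s=t}=\sum_{n\ge0}\Big(\frac nt-1\Big)\nu_{n,t}f_t=P_tKf_t-P_tf_t=P_tL\psi_t .$$
Inequality (1) and Taylor's formula now give a constant $A$ such that, for all $s,t\in[a,b]$,
$$w(s)-w(t)\ \ge\ (P_t-P_s)f_t+(\tilde P_t-\tilde P_s)\tilde f_t\ \ge\ D(t)(s-t)-A(s-t)^2 .$$

This says that $s\mapsto w(s)+As^2$ has a supporting line of slope $D(t)+2At$ at every $t\in[a,b]$. That function is therefore convex. On $(a,b)$ it is then locally Lipschitz and differentiable outside a countable set. Where its derivative exists, it equals the slope of the supporting line. Since $a$ and $b$ are arbitrary, (b) follows.

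**Step 4: proof of (c).** By (b), $w(t)-w(s)=\int_s^tD(r)\,dr$ for $0<s\le t$. By (a), $D$ is integrable near $0$. By (4) with $R=1$,
$$\|P_s-P_0\|\le(1-e^{-s})\|P_0\|+\sum_{n\ge1}\|\nu_{n,s}\|\longrightarrow0\qquad(s\downarrow0).$$
Hence $w(s)\to w(0)$ by (2). Letting $s\downarrow0$ proves (c). ∎

## 3. Remarks

**Comparison with the original proof.** The proof in [1] splits $P_t$ according to the number of true jumps and compares the pieces at different times by inequalities. It then uses Hölder's inequality to carry integrability across a jump or forward in time. Each transfer loses some integrability, which is why it needs $\varepsilon>0$. Its ingredients are replaced as follows.

| In [1] | Here |
|---|---|
| $L^{1+\varepsilon}$ bound on potentials, from two copies of an optimal plan (Proposition 2.2) | The lemma, which needs no optimal plan |
| Transfer of integrability in time and across a jump (Lemmas 5.1 and 5.3) | The identities (3) |
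| Three integrability estimates (Proposition 3.3) | The single bound (5) |
| Dynkin's formula for unbounded functions, via Poisson random measures (Lemma 3.5) | Differentiation of a power series |
| Separate proofs of left and right continuity of $r\mapsto P_rL\psi_t$ | Not needed |

**Sharpness.** Let $X$ start at $0$, jump to $1$ at rate one, and stay there. Let $\tilde X$ be constant in time.

- If $\tilde X$ is uniform on $\{0,1\}$, then $w(t)=|e^{-t}-\frac12|$. So exceptional times do occur in (b).
- Let $\tilde X=U^{-1/\alpha}$, with $U$ uniform on $(0,1)$ and $\alpha>\rho$. The monotone coupling gives
$$w(t)=w(0)+\int_0^{1-e^{-t}}\big[(u^{-1/\alpha}-1)^\rho-u^{-\rho/\alpha}\big]\,du .$$
Hence $w'(t)\sim-\rho\,t^{-(\rho-1)/\alpha}$ as $t\downarrow0$. Letting $\alpha\downarrow\rho$ shows that the exponent in (a) cannot be improved.

**Other state spaces.** Section 2 works unchanged on any complete separable metric space. Replace $|x-y|$ by the distance and $|x|$ by the distance to a base point.

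## Appendix. Piecewise deterministic processes on the line

This appendix is not used above. Theorem 6.4 of [1] extends (c) to one-dimensional processes with a drift, by approximating them with pure jump processes. Inequality (1) can instead be applied directly. The idea of comparing tails comes from [1, Section 6].

Let $d=1$ and $\rho>1$. Add $V(x)f'(x)$ to $Lf(x)$, and $\tilde V(x)f'(x)$ to $\tilde Lf(x)$. Write $F_t$ for the distribution function of $P_t$. Assume the following for each of the two processes.

1. $V$ is bounded and locally Lipschitz, $\lambda$ is bounded and continuous, $x\mapsto k(x,\cdot)$ is weakly continuous, and jumps have size at most a constant $J$.
2. $\|P_0\|<\infty$, and $F_0$ is continuous and strictly increasing. There are $c,\gamma>0$ such that, for all $x\in\mathbb R$ and $y>0$,
$$F_0(x+y)\le ce^{\gamma y}F_0(x),\qquad 1-F_0(x-y)\le ce^{\gamma y}(1-F_0(x)).$$
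3. Either the kernel $\lambda k$ maps atomless finite measures to atomless measures, or it preserves absolute continuity and $P_0$ is absolutely continuous.

These are the hypotheses of [1, Theorem 6.4], with $\rho$ in place of $\rho(1+\varepsilon)$. Take the potentials to be lower semicontinuous, as the $\rho$-transforms used in [1] are.

**Theorem 2.** *Under these assumptions, $w$ is locally Lipschitz on $[0,\infty)$ and (c) holds.*

*Proof.* Assume again that $\lambda,\tilde\lambda\le1$. The process $X$ follows the flow of $V$ and takes a step with kernel $K$ at each point of a rate-one Poisson process $N$, independent of $X_0$.

*The potentials are $C^1$.* The flow maps are locally bi-Lipschitz homeomorphisms of $\mathbb R$. Conditioning on $N$ and using assumption 3 shows that $P_t$ is atomless. The event $\{N_t=0\}$ shows that $P_t$ has full support. So $T_t=\tilde F_t^{-1}\circ F_t$ is an increasing homeomorphism of $\mathbb R$.

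The function $\psi_t(x)+\tilde\psi_t(T_tx)+|x-T_tx|^\rho$ is nonnegative and lower semicontinuous. Its $P_t$-integral is zero, by the classical optimality of the monotone coupling on the line. It therefore vanishes everywhere. Together with the inequality defining potentials, this gives, for all $x,z$,
$$|x-T_tx|^\rho-|z-T_tx|^\rho\ \le\ \psi_t(z)-\psi_t(x)\ \le\ |x-T_tz|^\rho-|z-T_tz|^\rho .$$
Letting $z\to x$ shows that $\psi_t$ is $C^1$, with $\psi_t'(x)=\rho\,|T_tx-x|^{\rho-1}\operatorname{sgn}(T_tx-x)$.

*Domination.* Fix $b>0$. Below, $s,t\in[0,b]$, and constants do not depend on $s,t$. Put
$$\ell=b\sup|V|,\qquad \Delta=\ell+J(N_b+1),\qquad B=[X_0-\Delta,\,X_0+\Delta].$$
Then $[X_s-J,X_s+J]\subset B$. The variable $\Delta$ is independent of $X_0$ and has all exponential moments. In particular, $\|P_s\|\le C$. Since $F_t(x)\ge e^{-b}F_0(x-\ell)$, assumption 2 gives
$$\mathbb P(X_0-\Delta\le x)=\mathbb E F_0(x+\Delta)\le c\,\mathbb E\big[e^{\gamma(\Delta+\ell)}\big]F_0(x-\ell)\le C\,\mathbb P(X_t\le x).$$
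Likewise, $\mathbb P(X_0+\Delta\ge x)\le C\,\mathbb P(X_t\ge x)$. Since $T_t$ is increasing and sends $P_t$ to $\tilde P_t$,
$$\mathbb P\big(\max\nolimits_B|T_t|\ge u\big)\le C\,\mathbb P\big(|\tilde X_t|\ge u\big)\qquad(u>0).$$
Thus $\mathbb E\max_B|T_t|^\rho\le C$, and $H_t=\max_B|\psi_t'|$ satisfies $\mathbb EH_t\le C$. Moreover,
$$|V\psi_t'|(X_s)+\int|\psi_t(y)-\psi_t(X_s)|\,k(X_s,dy)\le(\sup|V|+J)\,H_t. \tag{6}$$

*Conclusion.* The process $s\mapsto\psi_t(X_s)-\psi_t(X_0)-\int_0^sL\psi_t(X_r)\,dr$ is the compensated sum of the jumps of $\psi_t(X)$. Such a sum is a centered martingale when the compensator of the absolute jumps is integrable [2, Section II.3], and (6) ensures this. Since $\psi_t\in L^1(P_t)$, we obtain $\psi_t\in L^1(P_s)$ and
$$P_s\psi_t-P_t\psi_t=\int_t^s\mathbb E\,L\psi_t(X_r)\,dr .$$
The function $L\psi_t$ is continuous by assumption 1, and $X$ is almost surely continuous at each fixed time. By (6) and dominated convergence, the integrand is continuous in $r$ and bounded by $C$.

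Hence $g_t(s)=-P_s\psi_t-\tilde P_s\tilde\psi_t$ is $C^1$ on $[0,b]$, with $|g_t'|\le C$ and $g_t'(t)=D(t)$. By (1), $w\ge g_t$, with equality at $t$. So $w=\sup_t g_t$ is Lipschitz on $[0,b]$, and $w'(t)=D(t)$ at every interior point where $w$ is differentiable. Integrating gives (c). ∎
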